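\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Fb}{\bar F}
\newcommand{\Db}{\bar\Delta}
\newcommand{\lst}{\leq_{\mathrm{st}}}

\begin{document}
\title{Minimizing the Age of Information through Queues with Arbitrary Service Time Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study age-of-information scheduling in a queue with $m$ servers, maximum replication degree $r$, and arbitrary packet generation and arrival times. For New-Better-than-Used (NBU) service times, Bedewy, Sun, and Shroff showed that a causal Last-Generated, First-Serve (LGFS) policy is within one mean service time of the optimum average age. We remove the NBU assumption and sharpen the gap. Let $\tau_n$ be the least expected time in which $n$ servers that may restart can complete one packet. (i) For every service time distribution, the best gap that a causal policy can guarantee against all policies lies between $\tau_r-\tau_m$ and $\tau_r-\tau_m+\tau_r/\lfloor m/r\rfloor$. (ii) For NBU service times, the gap against policies with the same replication degree is at most a constant times the mean \emph{minimum of $m$} service times, even when replication is forbidden. This is optimal up to the constant. (iii) Without NBU, no bound of order $\tau_m$ holds, but a causal policy is still within an absolute constant factor of the optimum. (iv) When $r=m$, we determine for every distribution the exact gap that can be guaranteed for all freshness levels at once.
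\end{abstract}

\section{Introduction}
Monitoring and control applications act on the most recent update that they have received, so they need that update to be fresh. If the freshest packet at the destination at time $t$ was generated at time $U(t)$, the \emph{age of information} is $\Delta(t)=t-U(t)$ \cite{KYG,survey}.

Bedewy, Sun, and Shroff \cite{BSS} asked how to schedule a queue with $m$ servers when the generation and arrival times are arbitrary and a packet may be replicated on up to $r$ servers. For exponential service times, they proved that preemptive LGFS with replication is age-optimal. For NBU service times, they proved that its non-preemptive version satisfies
\begin{equation}\label{old}
\Db_{\text{non-prmp-LGFS-R}}\leq\inf_{\pi\in\Pi_m}\Db_\pi+
\begin{cases}\E[X]&\text{for every } r,\\ \E[\min_{l\leq r}X_l]&\text{if $r$ divides $m$.}\end{cases}
\end{equation}
Here $\Db$ is the average age, $X,X_1,X_2,\ldots$ are i.i.d.\ service times, and $\Pi_r$ is the set of causal and non-causal policies with replication degree at most $r$. This leaves two questions: (i) what can be guaranteed when the service times are not NBU, for instance when they are heavy-tailed, and (ii) how small can the gap be made?

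Our answers are stated in terms of $\tau_n$, the least expected time in which $n$ servers can complete one packet if they may restart. This quantity is always finite. It is at most $\E[\min_{l\leq n}X_l]$, with equality in the NBU case. The contributions are as follows.
\begin{itemize}
\item For \emph{every} service time distribution, we determine the best causal gap against $\Pi_m$ up to an additive term $\tau_r/\lfloor m/r\rfloor$ (Theorem \ref{thm:gen}). Both gaps in \eqref{old} are attainable with no distributional assumption, and with $\tau_1$ and $\tau_r$ in place of the two means (Corollary \ref{cor:gen}).
\item For $r=m$, which includes the single-server queue, we find the exact gap that can be guaranteed simultaneously for all freshness levels (Theorem \ref{thm:exact}).
\item For NBU service times, we show that an LGFS policy that preempts only at the ticks of a clock is within $2\,\E[\min_{l\leq m}X_l]$ of the optimum over $\Pi_r$, for \emph{every} $r$ (Theorem \ref{thm:nbu}). The factor 2 becomes 4 if the buffer is small. For $r=1$, this improves on $\E[X]$ by a factor that can be of order $m$, and the guarantee extends to all non-decreasing age penalty functions. For every $m$, no causal policy can improve the bound by more than an absolute constant factor (Theorem \ref{thm:conv}).
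\item Without NBU, we show that a gap of order $\tau_m$ is impossible (Theorem \ref{thm:neg}). A causal policy nevertheless achieves at most 17 times the optimum average age over $\Pi_r$, or 30 times with a small buffer (Theorem \ref{thm:ratio}).
\end{itemize}
To our knowledge, these are the first gap bounds for this model that hold for all service time distributions, and the first matching lower bounds.

Section \ref{sec:rw} reviews related work and Section \ref{sec:model} gives the model. Section \ref{sec:res} states the results and Section \ref{sec:con} concludes. The proofs are in the appendices.

\section{Related Work}\label{sec:rw}
The closest work is \cite{BSS}. We take from it the model, the LGFS discipline, and the idea of tracking the first delivery of a packet that is at least as fresh as a given one. Its method was extended to multihop networks in \cite{multihop} and to multiple flows in \cite{SK}. The near-optimality results there assume NBU service times, and the gap in \cite{SK} is again $\E[X]$; see also \cite{survey}.

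Preemption under general service times has been studied for a single server with Poisson arrivals or with updates generated at will. Arafa, Yates, and Poor \cite{AYP} optimized cutoff and waiting thresholds. Champati et al.\ \cite{Champati} minimized the peak age, and Akar et al.\ \cite{Akar} analyzed preemption rules under Poisson arrivals. Li, \.Ince, and Uysal \cite{LIU} derived optimality equations for both arrival models. Theorem \ref{thm:exact} connects the generate-at-will problem with arbitrary arrivals. Saurav and Vaze \cite{SV} gave a 4-competitive single-server policy for arbitrary arrivals in a different model, where the size of a packet is known when it arrives.

We also borrow several tools. The quantity $\tau_1$ is the optimal restart time of Luby, Sinclair, and Zuckerman \cite{LSZ}, whose relevance to the age was noted in \cite{Champati}. Parallel restarts were studied in \cite{LE}. The doubling rule in Theorem \ref{thm:ratio} is the one used for contract algorithms in \cite{RZ}. Lemma \ref{lem:level} is a finite-horizon relative of the sample-path formula of \cite{Inoue}. The exponential bound on a stationary residual life in Appendix \ref{app:gen} is a classical reliability argument \cite{BP}, and shifting a grid at random is a standard device.

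\section{Model and Formulation}\label{sec:model}
\subsection{Notations and Definitions}
The service time satisfies $0<X<\infty$ almost surely, and its mean may be infinite. Write $\Fb(x)=\Pb[X>x]$, $H=-\ln\Fb$, and $M_n=\min_{l\leq n}X_l$. We write $Y\lst Z$ if $\Pb[Y>t]\leq\Pb[Z>t]$ for all $t$. The distribution is \textbf{NBU} if $\Fb(x+y)\leq\Fb(x)\Fb(y)$ for all $x,y\geq0$. Define
\[
H^*(x)=\sup\Big\{\textstyle\sum_jH(x_j):\ \text{finitely many } x_j>0,\ \sum_jx_j\leq x\Big\},
\]
with $H^*(x)=0$ for $x\leq0$. In the NBU case, $H^*=H$.

\subsection{Queueing System Model}
There are $m$ servers and a buffer of size $B\geq1$. Packet $i$ is generated at time $s_i\geq0$ and arrives at time $a_i\geq s_i$. The \emph{input} $\mathcal I=(s_i,a_i)_{i\geq1}$ is deterministic, has finitely many arrivals in each bounded interval, and is otherwise arbitrary. Packets may arrive simultaneously or out of order. We assume $s_i\to\infty$, since otherwise every policy has infinite average age.

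Placing a replica of a packet on a server starts an \emph{attempt}, which draws an independent service time distributed as $X$. An attempt that is allowed to run for time $x$ completes if its service time is at most $x$. The packet is then delivered and its other replicas are cancelled. A preempted attempt loses its work. This is the first of the two conventions admitted in \cite{BSS}; we do not consider resumed service. At any instant, completions are processed first, then arrivals, then decisions.

\subsection{Scheduling Policy}
A policy starts and preempts attempts and decides which packets to keep. It may randomize and may know the distribution of $X$, but it learns a service time only when the attempt completes. It starts finitely many attempts in each bounded interval. The set $\Pi_r$ contains the policies that never run more than $r$ replicas of a packet at once. A \textbf{causal} policy knows only the packets that have arrived, while a non-causal policy may know all of $\mathcal I$.

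\subsection{Age Performance Metric}
Let $U(t)$ be the largest generation time delivered by time $t$, or $0$ if there is none. The average age is
$\Db_\pi=\limsup_{T\to\infty}\frac1T\E\int_0^T\Delta_\pi(t)\,dt$.

\begin{definition}
The \textbf{optimal causal gap} is
\[
\Gamma(r,r')=\inf_{\text{causal }P\in\Pi_r}\ \sup_{\mathcal I}\Big(\Db_P-\inf_{\pi\in\Pi_{r'}}\Db_\pi\Big),
\]
where the supremum is over the inputs for which the inner infimum is finite.
\end{definition}
Thus \eqref{old} is an upper bound on $\Gamma(r,m)$, and hence on $\Gamma(r,r)$, for NBU service times.

Given a \emph{level} $s>0$, call a packet \emph{good} if it was generated at or after time $s$, and \emph{bad} otherwise. Let $a(s)\geq s$ be the first arrival time of a good packet, and let $D_\pi(s)$ be the first delivery time of a good packet under $\pi$. For $1\leq l\leq m$, let $b_l=b_l(s)$ be the first time by which $\lceil l/r\rceil$ good packets have arrived. Note that $b_1=a(s)$.

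\subsection{Preliminary Lemmas}
\begin{definition}
An \textbf{$n$-schedule} consists of $n$ lanes. Each lane is a deterministic, locally finite family of disjoint intervals in $[0,\infty)$, and one attempt runs in each interval. The \emph{success time} $Y$ is the first time at which an attempt completes. We let $\tau_n$ be the infimum of $\E[Y]$ over all $n$-schedules.
\end{definition}
Restarting periodically shows that $\tau_n<\infty$. The next four lemmas are proved in Appendix \ref{app:lem}.

\begin{lemma}\label{lem:level}
On every sample path, for every $T>0$ and every non-decreasing $h\geq0$,
\begin{equation}\label{level}
\int_0^Th(\Delta(t))\,dt=\int_0^Th\big(\min\{D(s),T\}-s\big)\,ds .
\end{equation}
Moreover, $\Delta(T)=\int_0^T\mathbf 1\{D(s)>T\}\,ds$ and $\Delta(T)^2\leq2\int_0^T\Delta(t)\,dt$.
\end{lemma}

\begin{lemma}\label{lem:tau}
(a) The success time of any $n$-schedule satisfies $\E[\min\{Y,t\}]\geq\tau_n\Pb[Y\leq t]$ for $0<t\leq\infty$. For finite $t$, it follows that $\E[\min\{Y,t\}]\geq\tau_nt/(t+\tau_n)$.

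(b) If $n\leq m$, then $\tau_m\leq\tau_n\leq(m/n)\tau_m$.

(c) $\tau_n\leq\E[M_n]$, with equality for NBU service times.
\end{lemma}

\begin{lemma}\label{lem:lane}
For $\pi\in\Pi_r$, the law of $D_\pi(s)$ is a mixture of the laws of success times of $m$-schedules in which lane $l$ is unused before time $b_l$. In particular,
\begin{equation}\label{lane}
\Pb[D_\pi(s)>t]\geq\exp\Big(-\sum_{l=1}^mH^*(t-b_l)\Big).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:avg}
Every $\pi\in\Pi_m$ has $\Db_\pi\geq\tau_m$. If $\E[D_P(s)]\leq a(s)+\kappa$ for all $s$, then $\Db_P\leq\Db_\pi+\kappa-\tau_m$ for all $\pi\in\Pi_m$.
\end{lemma}

\section{Age-Optimality Results of LGFS Policies}\label{sec:res}
We first compare causal policies with all of $\Pi_m$, as in \eqref{old}. We then compare them with the policies that obey the same replication limit, with and without the NBU assumption.

\subsection{Arbitrary Service Time Distributions}
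Fix an $r$-schedule with no idle time and success time $Y$, and a timeout $t_0\in(0,\infty]$. A \emph{round} follows this schedule until the first completion or the timeout, so it lasts $L=\min\{Y,t_0\}$. Let $R$ have the tail $\Pb[R>t]=\E[(L-t)^+]/\E[L]$. The policy \textbf{LGFS with rounds (rnd-LGFS-R)} works as follows.
\begin{itemize}
\item The servers form $k=\lfloor m/r\rfloor$ groups of $r$. Each group waits for an independent time distributed as $R$, and then runs rounds back to back.
\item \textbf{Packet arrival event:} The buffer keeps the fresher of its current packet and the new one.
\item \textbf{Start of a round:} If the buffered packet is fresher than the group's undelivered packet, or the group has no packet, the group takes the buffered packet. Otherwise it keeps its own. A group that is left without a packet idles for a simulated round.
\end{itemize}

\begin{theorem}\label{thm:gen}
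For every service time distribution, all $1\leq r\leq m$, and all $B\geq1$,
\begin{equation}\label{main}
\tau_r-\tau_m\ \leq\ \Gamma(r,m)\ \leq\ \tau_r-\tau_m+\frac{\tau_r}{\lfloor m/r\rfloor}.
\end{equation}
The policy rnd-LGFS-R comes arbitrarily close to the upper bound. The lower bound holds even for non-causal policies in $\Pi_r$.
\end{theorem}
\begin{proof}See Appendix \ref{app:gen}.\end{proof}

\begin{corollary}\label{cor:gen}
For every service time distribution, $\Gamma(r,m)\leq\tau_1\leq\E[X]$. If $r$ divides $m$, then $\Gamma(r,m)\leq\tau_r\leq\E[M_r]$.
\end{corollary}
\begin{proof}
If $r$ divides $m$, then $\tau_r/\lfloor m/r\rfloor\leq\tau_m$ by Lemma \ref{lem:tau}(b). The first claim follows from $\Gamma(r,m)\leq\Gamma(1,m)$.
\end{proof}

Theorem \ref{thm:gen} shows that the unavoidable part of the gap is the cost $\tau_r-\tau_m$ of the replication limit. The additional cost of causality vanishes as $m/r$ grows. For constant service times, \eqref{main} gives $\Gamma(r,m)\leq\Gamma(1,m)\leq\E[X]/m$, whereas \eqref{old} gives $\E[X]$. For exponential service times, the lower bound is $(1-r/m)\tau_r$, so the coefficient 1 in Corollary \ref{cor:gen} cannot be reduced uniformly in $m$.

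When $r=m$, an exact result is available for a stronger guarantee. Each $D(s)$ is a non-decreasing functional of the age process, and we ask for one policy that is near-optimal for all of them. In the \emph{generate-at-will} system, the $m$ servers may start and preempt attempts at any time, and each attempt carries a packet generated at its start. Let $\gamma_m$ be the infimum of the average age in that system.

\begin{theorem}\label{thm:exact}
For every service time distribution, $r=m$, and $B\geq1$,
\begin{equation}\label{exact}
\inf_{\text{causal }P\in\Pi_m}\ \sup_{\mathcal I,\,s}\Big(\E[D_P(s)]-\inf_{\pi\in\Pi_m}\E[D_\pi(s)]\Big)=\gamma_m-\tau_m .
\end{equation}
The value is the same if $P$ may be non-causal. Furthermore, $\Gamma(m,m)\leq\gamma_m-\tau_m$.
\end{theorem}
\begin{proof}See Appendix \ref{app:exact}.\end{proof}

The value in \eqref{exact} is $0$ for exponential service times, in agreement with \cite{BSS}. It is $\E[X]/2$ for one server with constant service time. The computation of $\gamma_1$ is the subject of \cite{AYP,LIU}.

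\subsection{NBU Service Time Distributions}\label{sec:nbu}
We now remove the cost of the replication limit by comparing with $\Pi_r$. Choose a number $n\leq m$ of \emph{working} servers such that
\begin{equation}\label{n}
\lceil n/r\rceil\leq B+m-n .
\end{equation}
One may take $n=m$ if $B\geq\lceil m/r\rceil$, and $n=\lceil m/2\rceil$ for every $B\geq1$. Give each packet $r$ \emph{copies}. Rank the copies by generation time, freshest first, and break ties in a fixed way that keeps the copies of a packet together. The policy \textbf{clocked LGFS (clk-LGFS-R)} has ticks at the times $\phi+j\theta$, $j\geq0$, where $\phi$ is uniform on $[0,\theta)$.
\begin{itemize}
\item \textbf{At a tick:} The $n$ highest-ranked copies of the undelivered packets in the system are assigned to the working servers. A selected copy that is already on a working server continues without interruption. Copies that are not selected are preempted.
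\item \textbf{Between ticks:} Nothing is started or preempted on the working servers. The $\lceil n/r\rceil$ highest-ranked waiting packets are stored, in the buffer or on the other $m-n$ servers, and the rest are dropped.
\end{itemize}

\begin{theorem}\label{thm:nbu}
Suppose that the service times are NBU and that \eqref{n} holds. There are a period $\theta$ and a random variable $V\geq0$, depending only on $n$ and the service time distribution, with $\E[V]\leq2\E[M_n]$ and the following property. For $P=$ clk-LGFS-R, all $\mathcal I$, all $\pi\in\Pi_r$, and all $s>0$,
\begin{equation}\label{st}
D_P(s)\lst D_\pi(s)+V ,
\end{equation}
where $V$ is independent of everything under $\pi$. Consequently, for all $T>0$ and all non-decreasing $h\geq0$,
\begin{equation}\label{pen}
\E\int_0^Th(\Delta_P(t))\,dt\leq\E\int_0^Th(\Delta_\pi(t)+V)\,dt .
\end{equation}
In particular, $\Gamma(r,r)\leq2\E[M_m]$ if $B\geq\lceil m/r\rceil$, and $\Gamma(r,r)\leq4\E[M_m]$ for every $B\geq1$.
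\end{theorem}
\begin{proof}See Appendix \ref{app:nbu}.\end{proof}

The gap in Theorem \ref{thm:nbu} is governed by the number of servers and not by the replication degree. By Lemma \ref{lem:avg}, the policy with $n=m$ is also within a factor 3 of the optimum. The next theorem shows that $\E[M_m]$ is the correct scale.

\begin{theorem}\label{thm:conv}
For every $m$ there is an NBU distribution for which $\Gamma(r,r')\geq\E[M_m]/625$ for all $r,r'\leq m$ and all $B$.
\end{theorem}
\begin{proof}See Appendix \ref{app:conv}.\end{proof}

\subsection{Equal Replication Degrees without the NBU Assumption}
Theorems \ref{thm:gen} and \ref{thm:nbu} suggest that $\Gamma(r,r)=O(\tau_m)$ for every distribution. This is false, because the best way to restart a packet can depend on future arrivals.

\begin{theorem}\label{thm:neg}
Let $X=1/m$ with probability $1/(2m)$, and $X=1$ otherwise. Then $\tau_1\leq1$ and $\tau_m\leq3/m$, but $\Gamma(1,1)\geq1/10$ for all large $m$ and all $B$.
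\end{theorem}
\begin{proof}See Appendix \ref{app:neg}.\end{proof}

Thus the order $\tau_1$ in Corollary \ref{cor:gen} cannot be improved even against $\Pi_1$. A multiplicative guarantee does hold in general. It is obtained from clk-LGFS-R by letting each copy restart according to a doubling rule.

\begin{theorem}\label{thm:ratio}
For every service time distribution with $\tau_m>0$ and all $1\leq r\leq m$, there is a deterministic causal policy $P\in\Pi_r$ such that, for all $\mathcal I$,
\[
\Db_P\leq C\inf_{\pi\in\Pi_r}\Db_\pi ,
\]
where $C=17$ if $B\geq\lceil m/r\rceil$, and $C=30$ for every $B\geq1$.
\end{theorem}
\begin{proof}See Appendix \ref{app:ratio}.\end{proof}

If $\tau_m=0$, then Theorem \ref{thm:gen} and Lemma \ref{lem:tau}(b) already give $\Gamma(r,m)=0$.

\subsection{Discussion}
\subsubsection{Preemption vs.\ Non-Preemption}
The non-preemptive policy of \cite{BSS} does not satisfy \eqref{st}. Take exponential service times of mean 1, $r=1$, and $B\geq m$, and let $m$ good packets arrive while $m$ bad ones are in service. Each server must finish a bad packet first, so
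\[
\Pb[D(s)-a(s)>t]=\big((1+t)e^{-t}\big)^m\geq e^{-mt^2/2}.
\]
The mean delay is therefore of order at least $m^{-1/2}$, while Theorem \ref{thm:nbu} bounds it by $3/m$. On the other hand, preempting at every arrival can prevent all deliveries when the service time is constant. The clock avoids both problems. Unlike the policies of \cite{BSS}, ours use the service time distribution, although clk-LGFS-R needs only the number $\theta$.

\subsubsection{What Remains Open}
We have not found the best constant in Theorem \ref{thm:nbu}; it lies between $1/625$ and $2$ when the buffer is large. The constants in Theorem \ref{thm:ratio} are not optimized. Theorem \ref{thm:exact} is exact for the level-by-level criterion, but for the average age alone it gives only an upper bound.

\section{Conclusions}\label{sec:con}
Near age-optimality under arbitrary arrivals does not require NBU service times. For every distribution, the optimal causal gap against all policies is $\tau_r-\tau_m$ up to an additive term $\tau_r/\lfloor m/r\rfloor$, and a constant factor is achievable against policies with the same replication degree. The NBU property gives more: an additive gap of the order of the minimum of $m$ service times. This order is optimal, and it is unattainable in general.

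\appendices
\section{Proofs of the Preliminary Lemmas}\label{app:lem}
\begin{proof}[Proof of Lemma \ref{lem:level}]
Fix $x\geq0$. Since $\Delta(t)\leq t$, the event $\Delta(t)>x$ requires $t>x$, and it is then equivalent to $D(t-x)>t$. Put $s=t-x$. The sets $\{t\leq T:\Delta(t)>x\}$ and $\{s\leq T:\min\{D(s),T\}-s>x\}$ therefore have the same length for every $x$, which gives \eqref{level}. The second identity holds because $D(s)>T$ if and only if $s>U(T)$. The inequality follows from $\Delta(T-u)\geq\Delta(T)-u$ for $0\leq u\leq\Delta(T)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tau}]
(a) The case $t=\infty$ follows from the definition. For finite $t$, repeating the first $t$ time units of the schedule gives a schedule with mean success time $\E[\min\{Y,t\}]/\Pb[Y\leq t]$, which is at least $\tau_n$. For the second bound, use $\Pb[Y>t]\leq\E[\min\{Y,t\}]/t$.

(b) The first inequality is clear. Take an $m$-schedule and a set $S$ of $n$ lanes. Let $Y_S$ and $Z_S$ be the success times of the lanes inside and outside $S$. They are independent, so (a) gives
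\[
\E[Y]=\E[\min\{Y_S,Z_S\}]\geq\tau_n\Pb[Y_S\leq Z_S].
\]
A uniformly random $S$ contains a lane that succeeds first with probability at least $n/m$. Averaging over $S$ gives $\E[Y]\geq(n/m)\tau_n$.

(c) The schedule with no restarts has $Y=M_n$. Under NBU, each lane has no completion by time $t$ with probability at least $\Fb(t)$, so $Y\geq_{\mathrm{st}}M_n$ for every schedule.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lane}]
Draw the service times of good and bad attempts from two independent i.i.d.\ sequences. Condition on the bad sequence and on the random choices of $\pi$. Consider the run in which no good attempt ever completes. In that run, the good attempts occupy a deterministic family of half-open intervals. The actual run agrees with it until the first good completion, so $D_\pi(s)$ is the success time of this family.

Go through the intervals in order of starting time, and put each in the lowest-numbered free lane. If an interval is put in lane $l$, then at least $l$ good attempts are running when it starts. Hence $l\leq m$, at least $\lceil l/r\rceil$ good packets have arrived, and the interval starts no earlier than $b_l$. Thus the intervals of lane $l$, cut off at time $t$, have total length at most $(t-b_l)^+$. They all fail with probability at least $\exp(-H^*(t-b_l))$, which proves \eqref{lane}.
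\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:avg}]
We may assume $\Db_\pi<\infty$. Then Lemma \ref{lem:level} gives
\begin{equation}\label{edge}
\int_0^T\Pb[D_\pi(s)>T]\,ds=\E[\Delta_\pi(T)]=O(\sqrt T).
\end{equation}
By Lemmas \ref{lem:lane} and \ref{lem:tau}(a),
\[
\E[\min\{D_\pi(s),T\}]\geq\min\{a(s),T\}+\tau_m\Pb[D_\pi(s)\leq T].
\]
The hypothesis on $P$ gives $\E[\min\{D_P(s),T\}]\leq\min\{a(s),T\}+\kappa$. Integrate both inequalities over $s\in(0,T]$, and use $a(s)\geq s$, \eqref{level}, and \eqref{edge}.
\end{proof}

\section{Proof of Theorem \ref{thm:gen}}\label{app:gen}
\emph{Step 1: Choice of the round.} Fix $\epsilon>0$ and an $r$-schedule with $\E[Y]\leq\tau_r+\epsilon$. Filling its idle time with further attempts does not increase $Y$, so we may assume that it has none. Consider
\[
\rho(t)=\frac{\E[\min\{Y,t\}]+\epsilon}{\Pb[Y\leq t]},\qquad 0<t\leq\infty .
\]
This function is lower semicontinuous and tends to infinity as $t\to0$. It therefore has a minimizer $t_0$, and $\rho:=\rho(t_0)\leq\rho(\infty)\leq\tau_r+2\epsilon$. Let $p=\Pb[Y\leq t_0]$. For $0\leq t<t_0$, subtract $\E[\min\{Y,t\}]+\epsilon\geq\rho\,\Pb[Y\leq t]$ from $\E[L]+\epsilon=\rho p$ to obtain
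\[
\E[(L-t)^+]\leq\rho\,\Pb[t<Y\leq t_0]\leq\rho\,\Pb[L>t].
\]
The function $G(t)=\Pb[R>t]$ has derivative $-\Pb[L>t]/\E[L]$ almost everywhere, so $G'\leq-G/\rho$. Hence
\begin{equation}\label{res}
\Pb[R>t]\leq e^{-t/\rho},\qquad \E[L]/p\leq\rho .
\end{equation}

\emph{Step 2: Upper bound.} A packet is held by at most one group, so the policy is in $\Pi_r$. Real and simulated rounds have the same law. The starting times of the rounds of the $k$ groups thus form independent stationary renewal processes, whatever the input is.

Fix $s$. The time from $a(s)$ to the next start of a round is the minimum of $k$ independent copies of $R$. By \eqref{res}, its mean is at most $\rho/k$. The buffer holds a good packet throughout this time, and the group that starts the round takes it. That group then carries a good packet in every round until one of its rounds succeeds. By Wald's identity, this takes mean time $\E[L]/p\leq\rho$. Therefore
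\[
\E[D_P(s)]\leq a(s)+(1+1/k)(\tau_r+2\epsilon).
\]
Apply Lemma \ref{lem:avg} and let $\epsilon\to0$.

\emph{Step 3: Lower bound.} Let $s_i=a_i=i\Lambda$ with $\Lambda$ large. The average of $a(s)-s$ over the levels is $\Lambda/2$. For a time $\Lambda$ after $a(s)$ there is only one good packet, so a policy $P\in\Pi_r$ uses at most $r$ lanes in Lemma \ref{lem:lane}. By Lemma \ref{lem:tau}(a) and \eqref{level},
\[
\Db_P\geq\Lambda/2+\tau_r\Lambda/(\Lambda+\tau_r).
\]
Let $\pi\in\Pi_m$ run a fixed $m$-schedule with $\E[Y]\leq\tau_m+\epsilon$ on each packet until the next one arrives. Then $\Db_\pi\leq\Lambda/2+\E[Y]/\Pb[Y\leq\Lambda]$. Let $\Lambda\to\infty$ and $\epsilon\to0$. \hfill$\square$

\section{Proof of Theorem \ref{thm:exact}}\label{app:exact}
By Lemma \ref{lem:lane}, $\E[D_\pi(s)]\geq a(s)+\tau_m$ for every $\pi$. Running a nearly optimal schedule on the first good packet approaches this bound. It therefore suffices to show that $\inf_P\sup_{\mathcal I,s}(\E[D_P(s)]-a(s))=\gamma_m$. The bound on $\Gamma(m,m)$ then follows from Lemma \ref{lem:avg}.

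\emph{Step 1: Lower bound.} Let $s_i=a_i=i\delta$, and let $P$ be any policy. A generate-at-will policy can start and stop attempts exactly when $P$ does, and its packets are at least as fresh. Hence, by \eqref{level},
\[
\gamma_m\leq\Db_P\leq\sup_s\big(\E[D_P(s)]-s\big)\leq\delta+\sup_s\big(\E[D_P(s)]-a(s)\big).
\]
Let $\delta\to0$.

\emph{Step 2: A stationary generate-at-will policy.} Take a generate-at-will policy with average age at most $\gamma_m+\epsilon$. Write $\Delta$ for its age, $D(s)$ for the first completion of an attempt started at or after time $s$, and $C$ for its first completion. Lemma \ref{lem:level} applies to this system as well. Since $\min\{C,T\}^2\leq2\int_0^T\Delta(t)\,dt$, we have $\E[\min\{C,T\}]=O(\sqrt T)$. It follows that
\[
y_T:=\E[\min\{C,T\}]/\Pb[C\leq T]=O(\sqrt T).
\]
Now restart the policy from scratch every $T$ time units, with a uniformly random phase. Fix any time $a$, and consider the wait from $a$ until the completion of an attempt started at or after $a$. If $a$ has phase $s$, this wait is $\min\{D(s),T\}-s$, plus an independent time of mean $y_T$ when $D(s)>T$. By Lemma \ref{lem:level}, its mean is
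\[
\frac1T\Big(\E\int_0^T\Delta(t)\,dt+y_T\,\E[\Delta(T)]\Big).
\]
There are arbitrarily large $T$ with $\E[\Delta(T)]\leq\gamma_m+2\epsilon$. For a large such $T$, the mean wait is at most $\gamma_m+2\epsilon$.

\emph{Step 3: Upper bound.} Let $P$ imitate this periodic policy. It loads each attempt with the freshest packet that has arrived, and keeps that packet in the buffer when it is on no server. If there is no such packet, or it has been delivered, $P$ simulates the attempt with its own randomness. It does the same for attempts started before time 0 and for the remainder of a cancelled attempt. Every attempt started in $[a(s),D_P(s))$ carries a good packet. Hence $\E[D_P(s)]\leq a(s)+\gamma_m+2\epsilon$. \hfill$\square$

\section{Proof of Theorem \ref{thm:nbu}}\label{app:nbu}
\emph{Step 1: The good attempts.} Fix $s$ and condition on $\phi$. Let $\beta_l$ be the first tick at or after $b_l$, and let $c=\beta_n$. Good copies outrank bad ones, and a good packet is dropped only when $n$ higher-ranked good copies are available. Until $D_P(s)$, each tick therefore selects the $n$ highest-ranked good copies that have arrived, or all of them if there are fewer. This selection does not depend on any service time, and it has two properties.
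\begin{itemize}
\item[(P1)] Before time $c$, good copies start at the times $\beta_l<c$, and none is preempted.
\item[(P2)] From time $c$ on, all $n$ working servers hold good copies, and these change only at ticks.
\end{itemize}
A packet stored on a non-working server can only make $D_P(s)$ earlier, so we ignore those servers.

\emph{Step 2: Comparison.} Let $D'=\min_{l\leq m}(\beta_l+X_l)$, and let $Z$ be an independent random variable with
\[
\Pb[Z>u]=\Big(\Fb(\theta)^{\lfloor u/\theta\rfloor}\,\Fb\big(u-\theta\lfloor u/\theta\rfloor\big)\Big)^n,\qquad u\geq0 .
\]
For $t\leq c$, (P1) gives $\Pb[D_P(s)>t]\leq\Pb[D'>t]$. By NBU, an attempt of any age survives a further time $u$ with probability at most $\Fb(u)$. For $t>c$, applying this in each period after $c$ and using (P2) gives
\[
\Pb[D_P(s)>t]\leq\Pb[D'>c]\,\Pb[Z>t-c]\leq\Pb[D'+Z>t].
\]
Thus $D_P(s)\lst D'+Z$ for each $\phi$, and hence also unconditionally.

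Let $D^*=\min_{l\leq m}(b_l+X_l)$, and let $K$ be the smallest index that attains this minimum. Then $D'\leq D^*+\xi$, where $\xi=\beta_K-b_K$. The phase $\phi$ is independent of $X_1,\ldots,X_m$. Hence $\xi$ is uniform on $[0,\theta)$ and independent of $D^*$. Since $H^*=H$, \eqref{lane} says that $D^*\lst D_\pi(s)$. This proves \eqref{st} with $V=\xi+Z$.

\emph{Step 3: Choice of $\theta$.} Put $\mu=\E[M_n]$ and $I(\theta)=\E[\min\{M_n,\theta\}]$. Then
\[
\E[V]=\frac\theta2+\frac{I(\theta)}{\Pb[M_n\leq\theta]}.
\]
Suppose that this exceeds $2\mu$ for every $\theta\in(0,2\mu]$. Then, for almost every such $\theta$,
\[
I'(\theta)=1-\Pb[M_n\leq\theta]>1-\frac{2I(\theta)}{4\mu-\theta}.
\]
The function $J(\theta)=\theta-\theta^2/(4\mu)$ satisfies the same relation with equality, and $I(0)=J(0)=0$. Hence $(I-J)/(4\mu-\theta)^2$ is strictly increasing, and $I(2\mu)>J(2\mu)=\mu$. This contradicts $I\leq\mu$. So some $\theta\in(0,2\mu]$ gives $\E[V]\leq2\mu$.

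\emph{Step 4: The age.} By \eqref{st}, $\min\{D_P(s),T\}\lst\min\{D_\pi(s),T\}+V$. Apply \eqref{level} to $P$ with the function $h$, and to $\pi$ with the function $x\mapsto\E[h(x+V)]$. This gives \eqref{pen}. The bounds on $\Gamma(r,r)$ follow by taking $h(x)=x$, with $n=m$ or $n=\lceil m/2\rceil$. In the second case, $\E[M_n]\leq2\E[M_m]$ by Lemma \ref{lem:tau}. \hfill$\square$

\section{Proof of Theorem \ref{thm:conv}}\label{app:conv}
Let $Q=15/16$, $q=Q^{1/m}$, $p=1-q$, and $\Fb(t)=q^{\lfloor t\rfloor}$ for $t\geq0$. This distribution is NBU, and $\mu:=\E[M_m]=1/(1-Q)=16$. An attempt is a sequence of \emph{trials} of unit length. Each trial that is run to its end completes the packet with probability $p$. We fix a causal $P\in\Pi_m$ and construct an input and a policy $\pi\in\Pi_1$. Below, $o(1)$ refers to $\Lambda\to\infty$.

\emph{Step 1: The input.} Block $i\geq1$ starts at time $i\Lambda$, and we measure time from its start. It has three bursts of $m$ packets each, generated at the times $-5\Lambda/6$, $-\Lambda/2$, and $0$. The first two bursts arrive at $\alpha_1=0$ and $\alpha_2=1/2$. The third arrives at $\alpha_3=\Lambda/2$ (Case I) or at $\alpha_3=1$ (Case II). The levels for which burst $j$ contains the first good packet form an interval of length $j\Lambda/6$. We call them the levels of burst $j$. Define the \emph{cost} of the block as
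\[
\sum_{j=1}^3 j\,\big(\E[D(s^{(j)})]-\alpha_j-\mu\big),
\]
where $s^{(j)}$ is any level of burst $j$.

\emph{Step 2: The policy $\pi$.} To \emph{switch} to a burst is to start its $m$ packets, one on each server. In Case I, $\pi$ switches to burst 2 at time $1/2$ and to burst 3 at time $\Lambda/2$. In Case II, it switches to burst 1 at time $0$ and to burst 3 at time $1$; the latter switch interrupts no trial. In Case I, the levels of burst 1 lose time $1/2$. In Case II, the levels of burst 2 lose time $1/2$. Each later switch wastes less than one time unit, and affects only a level that has already waited at least $\Lambda/2-1$. The cost of $\pi$ is therefore at most $1/2+o(1)$ in Case I and at most $1+o(1)$ in Case II.

\emph{Step 3: One level under $P$.} Fix the cases of the blocks up to $i$. Condition on the random choices of $P$ and on the service times of attempts that carry packets of earlier blocks. The \emph{null run} is the run in which no packet of block $i$ or of a later block is ever delivered. In the null run, let $f_{jl}$ be the starting time of the first full trial on server $l$ that carries a packet of burst $j$ or a fresher one. Put $\delta_{jl}=\min\{f_{jl}-\alpha_j,1\}$. This depends only on the null run before time $\alpha_j+2$. If $\alpha_j\leq1$, we claim that
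\begin{equation}\label{claim}
\E[D_P(s^{(j)})]-\alpha_j\geq\mu+\frac{Q^3}{m}\sum_{l=1}^m\E[\delta_{jl}],
\end{equation}
whatever the later blocks are.

Condition also on the service times of all other bad attempts, and consider the run in which no good attempt completes. Define $\delta'_l$ for this run as $\delta_{jl}$ was defined for the null run. By time $\alpha_j+u$, at most $\sum_l\lfloor u-\delta_l'\rfloor^+$ good trials have ended. For $u\geq1$, this is at most $m\lfloor u\rfloor-d(u)$, where $d(u)$ counts the servers $l$ with $u-\lfloor u\rfloor<\delta'_l$. Put $d(u)=0$ for $u<1$. Since $q^{-d}\geq1+pd$, the conditional probability that $D_P(s^{(j)})>\alpha_j+u$ is at least
\begin{equation}\label{surv}
Q^{\lfloor u\rfloor}\big(1+p\,d(u)\big).
\end{equation}
Integrating over $u\geq0$ and using $1-Q\leq mp$ gives
\[
\mu+\frac{pQ}{1-Q}\sum_l\delta'_l\ \geq\ \mu+\frac Qm\sum_l\delta'_l .
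\]
In the null run, at most $2m$ trials with packets of block $i$ end strictly before time 3. With probability at least $q^{2m}=Q^2$, all the bad ones among them fail. The two runs then agree before time $3\geq\alpha_j+2$, so $\delta'_l=\delta_{jl}$ for all $l$. This proves \eqref{claim}. For burst 3 in Case I, we use only the lower bound $\mu$ that follows from \eqref{surv} with $d=0$.

\emph{Step 4: The two cases conflict.} Fix a server and drop the index $l$. Let $C_{\rm I}=\delta_1+2\delta_2$ and $C_{\rm II}=\delta_1+2\delta_2+3\delta_3$, each evaluated in its own case. Since $P$ is causal, the null runs of the two cases agree before time 1.

Suppose that the server runs a single attempt throughout $[\sigma,1)$ for some $\sigma<1/2$. That attempt is bad for burst 2, so $\delta_2\geq1/2$ in both cases. Hence $C_{\rm I}\geq1$ and $C_{\rm II}\geq1$.

Otherwise $f_1\geq1/2$ in both cases, so $C_{\rm I}\geq1/2$. In Case II there are two possibilities. If $f_1\geq1$, then $\delta_1=1$ and $\delta_2\geq1/2$. If $f_1<1$, then the trial that starts at $f_1$ is bad for burst 3 and lasts at least until time $3/2$, so $\delta_1\geq1/2$ and $\delta_3\geq1/2$. Either way, $C_{\rm II}\geq2$.

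Thus $\frac23C_{\rm I}+\frac13C_{\rm II}\geq1$ for every server. The same average of the costs of $\pi$ is at most $\frac23+o(1)$. By \eqref{claim}, in at least one of the two cases the cost of $P$ exceeds that of $\pi$ by $Q^3-\frac23-o(1)$ or more.

\emph{Step 5: The average age.} The lower bound for block $i$ depends only on the cases of the blocks up to $i$. We can therefore choose such a case for each block in turn. The bound \eqref{surv} decays geometrically in $u$, so truncating at $T$ in \eqref{level} changes the total over all levels by an amount that is bounded in $T$. Each block has length $\Lambda$, and its cost enters \eqref{level} with the factor $\Lambda/6$. Hence
\[
\Db_P-\Db_\pi\geq\tfrac16\big(Q^3-\tfrac23\big)-o(1).
\]
The first term exceeds $0.026$, and $\mu/625=0.0256$. \hfill$\square$

\section{Proof of Theorem \ref{thm:neg}}\label{app:neg}
Put $\epsilon=1/m$. Restarting all servers every $\epsilon$ time units gives $\tau_m\leq\epsilon/(1-e^{-1/2})\leq3/m$. An attempt with planned length $x$ runs for mean time $\E[\min\{X,x\}]$, which is at least $\min\{2,\E[X]\}=\E[X]$ times its success probability. Summing over the attempts that a 1-schedule reaches, as in \cite{LSZ}, gives $\tau_1=\E[X]$. Thus $\tau_1\leq1$ and $\tau_1\to1$. Below, $o(1)$ refers to $m,\Lambda\to\infty$.

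Block $i$ has one packet that is generated and arrives at time $i\Lambda$, from which we measure time. In Case I there is no other packet. In Case II, $m$ more packets with the same generation time arrive at time 1. All levels of the block have the same delay $D(s)-a(s)$.

In Case I, let $\pi\in\Pi_1$ serve the packet without restarts, so that the delay is at most 1. In Case II, let $\pi$ restart every $\epsilon$ time units, on one server before time 1 and on all servers afterwards. The mean delay is then $2(1-e^{-1/2})+o(1)$.

Let $P\in\Pi_1$ be causal. Condition as in the proof of Lemma \ref{lem:lane}. Before time 1, the good attempts form one lane, which is the same in both cases. Let $\sigma$ be the starting time of the good attempt that is running just before time 1, or $\sigma=1$ if there is none. For $t<1$, the probability of no good delivery by time $t$ is at least
\[
(1-\epsilon/2)^{\min\{t,\sigma\}/\epsilon+1}=e^{-\min\{t,\sigma\}/2}-o(1).
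\]
Integrating over $[0,1)$ shows that the mean delay in Case II is at least $2-(1+\sigma)e^{-\sigma/2}-o(1)$. In Case I, the good attempts from time $\sigma$ until time $\Lambda$ also form one lane. By Lemma \ref{lem:tau}(a), the mean delay is then at least
\[
2(1-e^{-\sigma/2})+e^{-\sigma/2}\tau_1-o(1)=2-e^{-\sigma/2}-o(1).
\]
Since $(2+\sigma)e^{-\sigma/2}\leq2$, the two lower bounds sum to at least $2-o(1)$. The two mean delays of $\pi$ sum to at most $3-2e^{-1/2}+o(1)$. In one of the cases, the mean delay of $P$ therefore exceeds that of $\pi$ by at least $e^{-1/2}-\frac12-o(1)$, where $e^{-1/2}-\frac12>0.106$. The lower bounds involve only times before the next block. Choose the cases block by block and apply \eqref{level}. \hfill$\square$

\section{Proof of Theorem \ref{thm:ratio}}\label{app:ratio}
Let $n$ satisfy \eqref{n}, and put $\theta=2\tau_n$ and $\eta=0.68<\ln2$. A \emph{segment} is a finite sequence of consecutive attempts on one server. Its \emph{hazard} is the sum of $H(x)$ over the lengths $x$ of these attempts, so the segment fails with probability $e^{-\text{hazard}}$.

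\emph{Step 1: The restart rule.} By Markov's inequality, a nearly optimal $n$-schedule has $\Pb[Y>\theta]\leq e^{-\eta}$. One of its lanes thus yields a segment of length $\theta$ with hazard at least $\eta/n$. Call it segment 0. For $j\geq1$, let segment $j$ have length $\ell_j=2^{j-1}\theta$ and hazard at least
\[
\max\big\{2^{j-1}\eta/n,\ H^*(\ell_j)-\eta/n\big\}.
\]
Repeating segment 0 attains the first value. If $H(\ell_j)=\infty$, a single attempt attains the second. Otherwise $H(y)/y$ is bounded on $(0,\ell_j]$, because $0<\tau_1\leq y/\Pb[X\leq y]$. Then $H^*(\ell_j)$ is finite, and the second value is attained by the definition of $H^*$. We use the better of the two segments.

Run the segments $0,1,2,\ldots$ in order, so that segment $j$ ends at time $2^j\theta$. Let $A(u)$ be the total hazard by time $u$, with $A(u)=0$ for $u\leq0$. If $2^j\theta\leq u<2^{j+1}\theta$, then $A(u)\geq2^j\eta/n$. If also $j\geq1$, segments 0 and $j$ together give $A(u)\geq H^*(\ell_j)\geq H^*(u/4)$. Therefore
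\begin{equation}\label{A}
A(u)\geq\frac{\eta u}{2n\theta}\quad(u\geq\theta),\qquad A(u)\geq H^*\Big(\frac{u-2\theta}4\Big)\quad(\text{all }u).
\end{equation}
Let $P$ be clk-LGFS-R with $\phi=0$, in which each copy follows this restart rule from the tick at which it is put on a working server.

\emph{Step 2: One level.} Fix $s$ and $\pi\in\Pi_r$, and write $a=a(s)$. Properties (P1) and (P2) of Appendix \ref{app:nbu} still hold for the assignment of copies to servers. Put $t'=a+(t-a-3\theta)/4$. Since $\beta_l\leq b_l+\theta$ and $b_l\geq a$, we have $(t-\beta_l-2\theta)/4\geq t'-b_l$. For $t\leq c$, (P1), \eqref{A}, and \eqref{lane} give
\[
\Pb[D_P(s)>t]\leq\exp\Big(-\sum_{l=1}^mA(t-\beta_l)\Big)\leq\exp\Big(-\sum_{l=1}^mH^*(t'-b_l)\Big)\leq\Pb[D_\pi(s)>t'].
\]
Now consider the first $N$ periods after $c$. By \eqref{A}, a good copy that stays on its server for $i\geq1$ of these periods accumulates hazard at least $i\eta/(2n)$. By (P2), these stays cover $nN$ periods in total. Hence $\Pb[D_P(s)>c+N\theta]\leq e^{-N\eta/2}$.

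For $T\geq a$, integrating the two bounds over $t\in[a,T]$ yields
\[
\E[\min\{D_P(s),T\}]-a\leq4\big(\E[\min\{D_\pi(s),T\}]-a\big)+3\theta+\frac{\theta}{1-e^{-\eta/2}} .
\]
The last two terms sum to less than $13\tau_n$.

\emph{Step 3: The average age.} Since $a\geq s$, the last inequality remains true with $s$ subtracted in place of $a$ on both sides. In that form it also holds when $s\leq T<a$, because both minima then equal $T$. By \eqref{level},
\[
\Db_P\leq4\Db_\pi+13\tau_n .
\]
Lemma \ref{lem:avg} gives $\tau_m\leq\Db_\pi$. Taking $n=m$ gives $C=17$. Taking $n=\lceil m/2\rceil$ gives $\tau_n\leq2\tau_m$ by Lemma \ref{lem:tau}(b), and hence $C=30$. \hfill$\square$

\end{document}
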